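\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\title{Exact density thresholds for large bi-cliques in the complements of ordered graphs and intersection graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pach and Tomon proved that if an $n$-vertex ordered graph has no induced monotone path on $k$ vertices and has maximum degree below $n/(24k^2)$, then its complement contains a bi-clique of size $\Omega(n/\log n)$. The optimal constant in the hypothesis was known only for $k\le 6$. We show that it equals $1/\lfloor (k-1)/2\rfloor$ for every $k\ge3$, even if only the average degree is bounded. This solves a problem stated by Brada\v{c}, Liu, Wu and Xu. We also show that in the sparse case the guaranteed bi-clique has order exactly $n/(k\log n)$. The same method gives the exact threshold for every forbidden ordered matching, and for intersection graphs of curves on every surface.
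\end{abstract}

\section{Introduction}

An \emph{ordered graph} is a graph with a total order on its vertices. A graph is \emph{$H$-free} if it has no induced copy of $H$; when $H$ is ordered, copies must respect the order. The \emph{monotone path} $P_k$ has vertices $1<\dots<k$ and edges $\{i,i+1\}$. The \emph{density} of an $n$-vertex graph $G$ is $2e(G)/n^2$, which is at most $\Delta(G)/n$. We write $\log$ for $\log_2$.

Two vertex sets are \emph{anticomplete} if they are disjoint and no edge joins them. An \emph{anticomplete $t$-tuple of size $m$} consists of $t$ pairwise anticomplete sets, each with at least $m$ vertices. An anticomplete pair is thus a bi-clique in the complement.

\subsection{Previous results}

Pach and Tomon \cite{PT19} proved the following.
\begin{itemize}
\item[(A)] A $P_k$-free ordered graph with $\Delta<c_kn$ has an anticomplete pair of size $c_kn/\log n$, where $c_k=1/(24k^2)$.
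\item[(B)] For every ordered matching $M$ there is $\sigma>0$ such that an $M$-free ordered graph with $n\geq 2$ vertices and $\Delta<\sigma n$ has an anticomplete pair of size $\sigma n$.
\item[(C)] An intersection graph of $x$-monotone curves with density at most $1/4-\eps$ has an anticomplete pair of linear size, and $1/4$ is optimal.
\end{itemize}
The order $n/\log n$ in (A) cannot be improved, by a construction of Fox \cite{Fox}:
\begin{itemize}
\item[(D)] For all large $n$ there is a $P_3$-free ordered graph with $\Delta\le\sqrt n$ whose anticomplete pairs have size $O(n/\log n)$.
\end{itemize}

What remains in (A) is the range of densities in which it holds, and the dependence on $k$. Put $s=\lfloor (k-1)/2\rfloor$. Joining $s$ cliques by sparse random edges shows that the conclusion fails above density $1/s$. This is the true threshold for $k=3$ by Fox, Pach and T\'oth \cite{FPT}, and for $k\le6$ by Brada\v{c}, Liu, Wu and Xu \cite{BLWX}. The latter authors state the determination of the optimal constant for general $k$ as an open problem.

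For general $k$, they showed that the conclusion follows from a positive density of independent sets of size $\binom{s+1}2+1$, but not from a positive density of independent sets of size $\lfloor (s+1)^2/4\rfloor$. Hu, Lyu and Yang \cite{HLY} solved the underlying Ramsey problem, which shows that size $\lfloor (s+1)^2/4\rfloor+1$ suffices. By supersaturation, the threshold was therefore known to lie between
\[
\frac1{\lfloor (s+1)^2/4\rfloor}\approx\frac{16}{k^2}\qquad\text{and}\qquad \frac1s\approx\frac2k .
\]
The lower bound is the limit of that approach.

In other directions, Tomon \cite{Tom} extended (C) to arbitrary curves in the plane, and Scott, Seymour and Spirkl \cite{SSS} proved:
\begin{itemize}
\item[(E)] For every ordered forest $H$ and every $\xi>0$ there is $\sigma>0$ such that an $H$-free ordered graph with $n\ge2$ vertices and $\Delta<\sigma n$ has an anticomplete pair of size $\sigma n^{1-\xi}$.
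\end{itemize}
For some ordered trees, the degree bound in (E) must tend to $0$ with $\xi$ \cite{PT21}.

\subsection{New results}

In Theorems \ref{thm:path}, \ref{thm:forest} and \ref{thm:rig} we have $0<\eps\le1/2$, and $n$ is large in terms of all other parameters. Also $c=\exp(-\eps^{-C})$, where $C$ depends only on $t$ and the class of graphs. We say that a constant $1/q$ is \emph{sharp} if, for every $\eps$ and all large $n$, the class contains an $n$-vertex graph with $\Delta\le(1/q+\eps)n$ whose anticomplete $t$-tuples have size $O(q\eps^{-1}\log n)$.

\begin{theorem}\label{thm:path}
Let $k\ge3$, $t\ge2$ and $q=(t-1)\lfloor (k-1)/2\rfloor$. Every $P_k$-free ordered graph with $n$ vertices and density at most $1/q-\eps$ has an anticomplete $t$-tuple of size $cn/\log n$. The constant $1/q$ is sharp.
\end{theorem}

The case $t=2$ solves the problem above. In the notation of \cite{BLWX}, it gives $\beta(k)=1-1/\lfloor (k-1)/2\rfloor$. The previously known cases of Theorem \ref{thm:path} are $t=2$ with $k\le6$, and $k=3$ with any $t$ \cite{FPT,BLWX}.

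\begin{theorem}\label{thm:sparse}
Let $k\ge3$, $t\ge2$ and $K=(2k)^{t-1}$. Every $P_k$-free ordered graph with $n$ vertices and $\Delta\le n/K$ has an anticomplete $t$-tuple of size $\lfloor n/(34tK\log 2n)\rfloor$.

For $t=2$ and $n$ large in terms of $k$, this bound is $\Omega(n/(k\log n))$, and it is optimal up to an absolute constant factor.
\end{theorem}

Call an edge of an ordered graph \emph{short} if its ends are consecutive in the order. Call an ordered forest \emph{alternating} if it has a matching of short edges whose removal leaves a matching. Monotone paths and all ordered matchings are alternating. Let $\theta(H)$ be the least number of intervals in a partition of $V(H)$ into intervals that are cliques. For a matching, $\theta$ is the number of vertices minus the number of short edges.

\begin{theorem}\label{thm:forest}
Let $H$ be an alternating ordered forest with $q=\theta(H)-1\ge1$. Every $H$-free ordered graph with $n$ vertices and density at most $1/q-\eps$ has an anticomplete pair of size $n^{1-o(1)}$. If $H$ is an ordered matching, it has one of size $cn$. The constant $1/q$ is sharp (with $t=2$).
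\end{theorem}

This determines the optimal constant in the hypothesis of (B) for every matching.

Following Lee \cite{Lee}, a \emph{region intersection graph over $F$} is the intersection graph of a family of connected vertex sets of the graph $F$.

\begin{theorem}\label{thm:rig}
Let $\mathcal M$ be a minor-closed class containing $K_1$ but not all graphs, and let $t\ge2$. Let $q$ be the largest order of a graph in $\mathcal M$ with no independent set of size $t$. Every $n$-vertex region intersection graph over a member of $\mathcal M$ with density at most $1/q-\eps$ has an anticomplete $t$-tuple of size $cn$.

The constant $1/q$ is sharp if $\mathcal M$ consists of the graphs embeddable in a given closed surface, or of the graphs with no $K_h$ minor, where $h\ge4$.
\end{theorem}

Intersection graphs of curves on a surface are exactly the region intersection graphs over graphs embeddable in it (see Section \ref{sec:rig}). So for $t=2$ the threshold is $1/6$ on the projective plane and $1/7$ on the torus. On the orientable surface of genus $g$ it is $1/\lfloor(7+\sqrt{1+48g})/2\rfloor$, by the Ringel--Youngs theorem. In the plane it is $1/(4(t-1))$ for every $t$, by the four colour theorem. The planar case with $t=2$ is the theorem of \cite{Tom}; our proof replaces its tower-type dependence on $\eps$ by an exponential one.

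\subsection{The structure theorem}

All three thresholds come from one statement. Let $Q$ be a graph on $[r]$. A \emph{$Q$-frame} is a graph whose vertex set is partitioned into cliques $C_1,\dots,C_r$, possibly empty, such that
\begin{itemize}
\item the edges between different cliques, called \emph{links}, form a matching, and
\item a link joins $C_i$ to $C_j$ only if $ij\in E(Q)$.
\end{itemize}
An \emph{ordered $Q$-frame} is an ordered graph with such a partition in which also $C_i<C_j$ for all $i<j$, and $|C_i|\le2$ for all $i$. Here $X<Y$ means that every element of $X$ precedes every element of $Y$.

\begin{theorem}\label{thm:main}
For all $r\ge2$, $h\ge1$ and $0<\sigma\le1$ there is $C$ with the following property. Let $0<\eps\le1/2$ and $\delta=\exp(-\eps^{-C})$. Let $G$ be an ordered graph with $n$ vertices and density at most $\frac1{r-1}-\eps$. Then one of the following holds.
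\begin{itemize}
\item[(i)] There is a set $S$ with $|S|\ge\delta n$ and $\Delta(G[S])<\sigma|S|$.
\item[(ii)] There are a graph $Q$ on $[r]$ and sets $V_1<\dots<V_r$, each of size at least $\delta n$, such that $V_i,V_j$ are anticomplete whenever $i\neq j$ and $ij\notin E(Q)$. Moreover, $G$ contains an induced copy of every $Q$-frame, and of every ordered $Q$-frame, with at most $h$ vertices.
\end{itemize}
\end{theorem}

The embedding part of the proof follows an idea of Tomon \cite{Tom}, also used in \cite{BLWX}. An edge between two clusters of very low density comes from the absence of anticomplete pairs, and its effect on a third cluster is controlled by a union bound. The difficulty is to choose the clusters so that these union bounds succeed. The main new ingredient, Lemma \ref{lem:select}, finds clusters for which all of them succeed at once.

\section{Proof of the structure theorem}

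For nonempty vertex sets $X,Y$, not necessarily disjoint, let $d(X,Y)$ be the fraction of pairs $(x,y)\in X\times Y$ with $x$ adjacent to $y$. Write $d(v,Y)$ for $d(\{v\},Y)$.

\begin{lemma}\label{lem:select}
Let $r\ge2$ and $0<\eta<1$. Let $G$ be a graph with vertex set $V$, where $|V|=n$ and $\Delta(G)\le\rho n$. Then there are sets $U_1,\dots,U_r\subseteq V$, not necessarily disjoint, such that the numbers $p_{ij}=d(U_i,U_j)$ satisfy:
\begin{itemize}
\item[(a)] $|U_i|\ge\exp(-r^2\eta^{-5})\,n$ for all $i$;
\item[(b)] $\sum_{j\ne i}p_{ij}\le(r-1)(\rho+\eta)$ for all $i$;
\item[(c)] $|d(A,B)-p_{ij}|\le\eta$ whenever $i\ne j$, $A\subseteq U_i$, $B\subseteq U_j$, $|A|\ge\eta|U_i|$ and $|B|\ge\eta|U_j|$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\phi(x)=x-\eta x^2$. On $[0,1]$ we have $\max\{0,x-\eta\}\le\phi(x)\le x$. Choose nonempty sets $U_1,\dots,U_r$ that minimize
\[
\Phi=\sum_{i<j}\phi\big(d(U_i,U_j)\big)+\frac{\eta^5}2\sum_i\ln\frac n{|U_i|}.
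\]

(a) Comparing with $(V,\dots,V)$ gives $\Phi\le r^2/2$. All terms of $\Phi$ are nonnegative, so (a) follows.

(b) Replacing $U_i$ by $V$ does not increase the second sum. Also $d(V,U_j)\le\rho$. By minimality,
\[
\sum_{j\ne i}(p_{ij}-\eta)\le\sum_{j\ne i}\phi(p_{ij})\le\sum_{j\ne i}\phi\big(d(V,U_j)\big)\le(r-1)\rho .
\]

(c) Let $X=A$ with probability $|A|/|U_i|$, and $X=U_i\setminus A$ otherwise. Independently, define $Y$ from $B$ and $U_j$ in the same way. Replace $U_i,U_j$ by $X,Y$.

The second sum in $\Phi$ grows in expectation by the entropy of $(X,Y)$, which is at most $2\ln2<2$. Each density in the first sum becomes a random variable $Z$ whose mean is its old value, and
$\mathbb E\phi(Z)=\phi(\mathbb EZ)-\eta\operatorname{Var}Z$.
Since $\Phi$ cannot decrease, $\eta\operatorname{Var}d(X,Y)\le\eta^5$. The event $(X,Y)=(A,B)$ has probability at least $\eta^2$. Hence $\eta^2(d(A,B)-p_{ij})^2\le\eta^4$.
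\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put
\[
\gamma=\frac{\eps\sigma}{100r},\qquad \alpha=\gamma^{2h+3},\qquad \eta=\alpha^{r+1},\qquad \delta_0=\frac{\eps\eta}6\exp(-r^2\eta^{-5}).
\]
Then $\delta_0\ge\exp(-\eps^{-C})$ for a suitable $C=C(r,h,\sigma)$, so it suffices to prove the theorem with $\delta_0$ in place of $\delta$. Suppose that (i) fails. Then $\delta_0n>1$, since otherwise a single vertex satisfies (i).

\medskip\noindent\textbf{Step 1: bounding the maximum degree.}
Let $\rho=\frac1{r-1}-\frac\eps2$, so $0<\rho<1$. Repeatedly delete a vertex whose degree exceeds $\rho$ times the current number of vertices. We end with a graph $G'$ on $n'$ vertices with $\Delta(G')\le\rho n'$. Counting the deleted edges gives
\[
\Big(\rho-\frac\eps2\Big)\frac{n^2}2\ \ge\ e(G)\ \ge\ \rho\sum_{j=n'+1}^nj\ \ge\ \rho\,\frac{n^2-n'^2}2 .
\]
Hence $n'\ge\sqrt{\eps/2}\,n\ge\eps n$.

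Apply Lemma \ref{lem:select} to $G'$. The resulting sets satisfy $\eta|U_i|\ge6\delta_0n$, and in particular $|U_i|\ge r$. Also
\begin{equation}\label{eq:row}
\sum_{j\ne i}p_{ij}\le1-\frac\eps2+r\eta\le1-3\gamma\qquad\text{for all }i.
\end{equation}

\medskip\noindent\textbf{Step 2: ordering the sets.}
Cut each $U_i$ into $r$ consecutive pieces of size $\lfloor|U_i|/r\rfloor\ge\alpha|U_i|$, discarding the remainder. For $\ell=1,\dots,r$ in turn, choose an unused index whose $\ell$th piece has the earliest last element, and select that piece. Each selected piece lies entirely before the next one. After relabelling, we have sets $V_i\subseteq U_i$ with $V_1<\dots<V_r$ and $|V_i|\ge\alpha|U_i|$.

\medskip\noindent\textbf{Step 3: defining $Q$.}
Call a subset of the current $V_i$ \emph{large} if it has at least $\alpha|V_i|$ elements. Start with $Q=K_r$. Suppose that for some $ij\in E(Q)$ there are large anticomplete sets $A\subseteq V_i$ and $B\subseteq V_j$. Then replace $V_i,V_j$ by $A,B$, delete $ij$ from $Q$, and repeat.

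Each $V_i$ shrinks at most $r-1$ times, so at the end $|V_i|\ge\alpha^r|U_i|$. Non-edges of $Q$ correspond to anticomplete pairs. From now on the sets $V_i$ are fixed. Every large subset of $V_i$ has at least $\eta|U_i|\ge6\delta_0n$ elements. For $i\ne j$ we have the following.
\begin{itemize}
\item[(R1)] If $A\subseteq V_i$ and $B\subseteq V_j$ are large, then $|d(A,B)-p_{ij}|\le\gamma$. If also $ij\in E(Q)$, then some edge joins $A$ and $B$.
\item[(R2)] If $B\subseteq V_j$ is large, then fewer than $\alpha|V_i|$ vertices $v\in V_i$ have $d(v,B)>p_{ij}+\gamma$.
\end{itemize}
Property (R1) follows from Lemma \ref{lem:select}(c) and the stopping rule. If (R2) failed, the exceptional vertices would form a large set violating (R1).

\medskip\noindent\textbf{Step 4: edges inside the sets.}
Call $v\in S$ \emph{rich in $S$} if it has at least $4\gamma|S|$ earlier neighbours in $S$ and at least $4\gamma|S|$ later neighbours in $S$.
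\begin{itemize}
\item[(R3)] Every large set $S$ has at least $2\gamma|S|$ vertices that are rich in $S$.
\end{itemize}
Suppose not. Then some $S'\subseteq S$ with $|S'|\ge|S|/3$ consists of vertices that fail the condition on the same side. So $G[S']$ has average degree below $8\gamma|S|$. The vertices of degree at most $16\gamma|S|$ in $G[S']$ form a set $S''$ with $|S''|\ge|S|/6\ge\delta_0n$. Then $\Delta(G[S''])\le96\gamma|S''|<\sigma|S''|$, so (i) holds, a contradiction.

\medskip\noindent\textbf{Step 5: embedding a frame.}
Let $H$ be a $Q$-frame or an ordered $Q$-frame, with cliques $C_1,\dots,C_r$ and at most $h$ vertices. In each round we embed either both ends of one link, or one vertex that is on no link. There are at most $h$ rounds. We maintain sets $S_i\subseteq V_i$, initially $S_i=V_i$, such that after $\ell$ rounds:
\begin{itemize}
\item $|S_i|\ge\gamma^{2\ell}|V_i|$ for all $i$;
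\item the image of each embedded vertex of $C_i$ lies in $V_i$, is adjacent to all of $S_i$, and has no neighbour in $S_j$ for $j\ne i$.
\end{itemize}
A new vertex of $C_i$ is always mapped into $S_i$, and the ends of a link are mapped to adjacent vertices. Since the links form a matching, this produces an induced copy of $H$.

Suppose that $x\in C_i$ is to be embedded in the current round. For $v\in S_i$, let $T(v)$ be the set of later neighbours of $v$ in $S_i$. There is one exception: if $H$ is ordered and $x$ is the second vertex of $C_i$, let $T(v)$ be the set of earlier neighbours instead. If $x$ is mapped to $v$, the new $S_i$ will be a subset of $T(v)$. Together with $V_1<\dots<V_r$, this makes the embedding order-preserving when $H$ is an ordered frame.

It remains to carry out one round while keeping at least a $\gamma^2$ fraction of every $S_i$. All the sets $S_i$ are large. Let $A_i$ be the set of vertices $v$ that are rich in $S_i$ and satisfy $d(v,S_j)\le p_{ij}+\gamma$ for all $j\ne i$. By (R2) and (R3),
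\begin{equation}\label{eq:good}
|A_i|\ge(2\gamma^{2h+1}-r\alpha)|V_i|\ge\gamma^{2h+1}|V_i|=\gamma^{-2}\alpha|V_i| .
\end{equation}

\emph{A single vertex of $C_a$.} Map it to any $v\in A_a$. Replace $S_a$ by $T(v)$, and every other $S_j$ by $S_j\setminus N(v)$. By richness and \eqref{eq:row}, each set keeps at least a $2\gamma$ fraction.

\emph{A link between $C_a$ and $C_b$.} Here $ab\in E(Q)$. We claim that there are adjacent $v\in A_a$ and $w\in A_b$ with
\begin{equation}\label{eq:link}
|T(v)\setminus N(w)|\ge\gamma^2|S_a|\qquad\text{and}\qquad|T(w)\setminus N(v)|\ge\gamma^2|S_b|.
\end{equation}

Suppose first that $p_{ab}\le2\gamma$. By (R1) there is an edge $vw$ with $v\in A_a$ and $w\in A_b$. We have $|T(v)|\ge4\gamma|S_a|$, while $w$ has at most $3\gamma|S_a|$ neighbours in $S_a$. The same holds with the roles exchanged, which gives \eqref{eq:link}.

Now suppose that $p_{ab}>2\gamma$. By (R1), $d(A_a,A_b)>\gamma$. Call a pair $(v,w)\in A_a\times A_b$ \emph{bad} if $d(w,T(v))$ or $d(v,T(w))$ exceeds $p_{ab}+\gamma$. For fixed $v\in A_a$ the set $T(v)$ is large. By (R2) and \eqref{eq:good}, fewer than $\gamma^2|A_b|$ vertices $w$ have $d(w,T(v))>p_{ab}+\gamma$. By symmetry, the fraction of bad pairs is at most $2\gamma^2<\gamma$. So some adjacent pair $(v,w)$ is not bad. Since $1-p_{ab}-\gamma\ge2\gamma$, this pair satisfies \eqref{eq:link}. The claim is proved.

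Map the link to $v,w$. Replace $S_a$ and $S_b$ by the two sets in \eqref{eq:link}, and every other $S_j$ by $S_j\setminus(N(v)\cup N(w))$. By \eqref{eq:row} applied to $j$, the fraction of $S_j$ that remains is at least
\[
1-p_{aj}-p_{bj}-2\gamma\ge\gamma .
\]
This completes the round, and so (ii) holds.
\end{proof}

\section{Sparse graphs: proof of Theorem \ref{thm:sparse}}

Say that $x$ \emph{reaches} $y$ if there is an increasing path from $x$ to $y$. The path need not be induced, and $x=y$ is allowed. The next lemma uses random isolation, in the style of Valiant and Vazirani \cite{VV}.

\begin{lemma}\label{lem:reach}
Let $m\geq 1$ and $t\geq 2$ be integers. An ordered graph on $M\ge16tm\log 2M$ vertices has an anticomplete $t$-tuple of size $m$, or a vertex that reaches at least $m$ vertices.
\end{lemma}

\begin{proof}
Let $D(y)$ be the set of vertices that reach $y$. For some power of two $d$, the set $Y=\{y:d\le|D(y)|<2d\}$ has at least $M/\log 2M\ge16tm$ elements. Put each vertex in a random set $X$ independently with probability $1/(4d)$. For $y\in Y$,
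\[
\Pr\big[|D(y)\cap X|=1\big]=\frac{|D(y)|}{4d}\Big(1-\frac1{4d}\Big)^{|D(y)|-1}\ge\frac18 .
\]
So we can fix $X$ such that the disjoint sets $Y_x=\{y\in Y:D(y)\cap X=\{x\}\}$, for $x\in X$, have total size at least $2tm$.

If $y<y'$ are adjacent, then $D(y)\subseteq D(y')$. Hence the sets $Y_x$ are pairwise anticomplete. If some $|Y_x|\ge m$, then $x$ reaches at least $m$ vertices. Otherwise, merge the sets $Y_x$ greedily into $t$ groups, each of size at least $m$ and less than $2m$.
\end{proof}

\paragraph{The lower bound.}
We use a Gy\'arf\'as path argument, as in \cite{PT19}. Let $G$ satisfy the hypothesis, and put
\[
\Delta=\Delta(G),\qquad m=\Big\lfloor \frac n{34tK\log2n}\Big\rfloor,\qquad M=\lceil16tm\log2n\rceil .
\]
We may assume $m\ge1$. Then $2M\le n/K$. Suppose that $G$ has no anticomplete $t$-tuple of size $m$. For $1\le j\le t$, let $N_j$ be the largest order of an induced subgraph of $G$ with no anticomplete $j$-tuple of size $m$. Thus $N_1<m\le M$ and $N_t=n$. We claim that
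\begin{equation}\label{eq:rec}
N_j<k(\Delta+M+N_{j-1})\qquad(2\le j\le t).
\end{equation}
By induction, \eqref{eq:rec} gives $N_j<k(2k)^{j-2}(\Delta+2M)$ for $j\ge2$. Then $n<\frac K2(\Delta+2M)\le n$, a contradiction.

To prove \eqref{eq:rec}, put $L=\Delta+M+N_{j-1}$. Suppose that an induced subgraph $G'$ with at least $kL$ vertices has no anticomplete $j$-tuple of size $m$. For $\ell=1,\dots,k$ we construct in $G'$ an induced monotone path $x_1<\dots<x_\ell$ and sets $A<R$ such that:
\begin{itemize}
\item $|A|=m$, and each vertex of $A$ is reached from $x_\ell$ by an increasing path whose vertices, apart from $x_\ell$, have no neighbour among $x_1,\dots,x_{\ell-1}$;
\item $|R|\ge(k-\ell)L$, and no vertex of $R$ has a neighbour among $x_1,\dots,x_\ell$.
\end{itemize}
The case $\ell=k$ contradicts that $G$ is $P_k$-free.

For $\ell=1$, let $W$ be the first $M$ vertices of $G'$. By Lemma \ref{lem:reach}, some $x_1\in W$ reaches an $m$-set $A$ within $G[W]$. Take $R=V(G')\setminus(W\cup N(x_1))$.

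Now suppose the construction is done for some $\ell<k$. The vertices of $R$ with no neighbour in $A$ contain no anticomplete $(j-1)$-tuple of size $m$, so there are at most $N_{j-1}$ of them. Let $R'$ be the rest of $R$. Then $|R'|\ge M$; let $W$ be its first $M$ vertices. By Lemma \ref{lem:reach}, some $w\in W$ reaches an $m$-set $A'$ within $G[W]$.

Since $w$ has a neighbour in $A$, there is an increasing path $P$ from $x_\ell$ to $w$ whose vertices, apart from $x_\ell$, have no neighbour among $x_1,\dots,x_{\ell-1}$. Let $x_{\ell+1}$ be the last neighbour of $x_\ell$ on $P$. Then $x_1,\dots,x_{\ell+1}$ is an induced monotone path. The vertices of $P$ after $x_{\ell+1}$, and all vertices of $W$, have no neighbour among $x_1,\dots,x_\ell$. Hence $A'$ and $R'\setminus(W\cup N(x_{\ell+1}))$ satisfy the conditions for $\ell+1$. This proves \eqref{eq:rec}.

\paragraph{Optimality for $t=2$.}
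Let $s=\lfloor(k-1)/2\rfloor\ge k/4$, and let $n$ be large in terms of $k$. Split $[n]$ into $s$ nearly equal intervals, and put the graph from (D) on each. Join vertices in different intervals independently with probability $n^{-1/2}$. An induced $P_k$ would have three consecutive vertices in one interval, so the graph is $P_k$-free.

Let $u=\lceil n^{2/3}\rceil$. With high probability $\Delta=O(\sqrt n)$. Also with high probability, no two $u$-sets lying in different intervals are anticomplete, because $n^{2u}\exp(-u^2/\sqrt n)\to0$. Fix such a graph.

Let $A,B$ be anticomplete sets of size $m\ge2su$. Some interval contains at least $u$ vertices of $A$, and some interval contains at least $u$ vertices of $B$. Every interval of the first kind must equal every interval of the second kind. So one interval contains at least $m-su\ge m/2$ vertices of each set. By (D),
\[
m=O\Big(\frac{n/s}{\log(n/s)}\Big)=O\Big(\frac n{k\log n}\Big).
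\]
This completes the proof of Theorem \ref{thm:sparse}.\qed

\section{Ordered graphs: proofs of Theorems \ref{thm:path} and \ref{thm:forest}}

All sharpness claims use the following extension of the construction in \cite{PT19}. Let $Q$ be a graph on $[q]$. Split $[n]$ into nearly equal intervals $I_1<\dots<I_q$, and make each a clique. For each $ij\in E(Q)$, join the pairs in $I_i\times I_j$ independently with probability $\eps/2$. Add no other edges, and call the result $G(Q)$.

\begin{lemma}\label{lem:sharp}
Suppose that $Q$ has no independent set of size $t$, and let $u=\lceil8\eps^{-1}\ln n\rceil$. With high probability, $\Delta(G(Q))\le(1/q+\eps)n$ and $G(Q)$ has no anticomplete $t$-tuple of size $qu$.
\end{lemma}

\begin{proof}
The degree bound follows from Chernoff's inequality. Since $n^{2u}e^{-\eps u^2/2}\to0$, with high probability there are no anticomplete $u$-sets $A\subseteq I_i$ and $B\subseteq I_j$ with $ij\in E(Q)$. Each set in an anticomplete $t$-tuple of size $qu$ has at least $u$ vertices in some interval. These $t$ intervals are distinct, as each is a clique. Their indices would then form an independent set in $Q$.
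\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:path}]
Let $s=\lfloor(k-1)/2\rfloor$, so $2s+1\le k\le2s+2$. Apply Theorem \ref{thm:main} with $r=s(t-1)+1$, $h=2s+2$ and $\sigma=(2k)^{1-t}$.

In case (i), Theorem \ref{thm:sparse} applied to $G[S]$ gives an anticomplete $t$-tuple of size $\lfloor\sigma\delta n/(34t\log2n)\rfloor$.

In case (ii), $Q$ has no increasing path on $s+1$ vertices. Indeed, assigning the pairs $\{1,2\},\{3,4\},\dots$ to the vertices of such a path would make $P_{2s+2}$ an ordered $Q$-frame, and $G$ would contain an induced $P_k$. Label each vertex of $Q$ by the largest number of vertices of an increasing path ending there. This is a proper colouring with at most $s$ colours. So $Q$ has an independent set of size $t$, and the corresponding sets $V_i$ form an anticomplete $t$-tuple of size $\delta n$.

For sharpness, let $Q$ be the disjoint union of $t-1$ copies of $K_s$. Each component of $G(Q)$ is covered by $s$ cliques, so its induced paths have at most $2s<k$ vertices. Now apply Lemma \ref{lem:sharp}.
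\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:forest}]
We first show that $H$ is an ordered $K_{q+1}$-frame. Choose a matching $F$ of short edges such that $E(H)\setminus F$ is a matching, with $|F|$ as large as possible.

We claim that $F$ is a largest matching of short edges. Otherwise there is an $F$-augmenting path made of short edges. Every vertex of $H$ is on at most one edge of $F$ and at most one other edge. So the ends of this path have degree one in $H$, its inner vertices have degree two, and it is a component of $H$. Switching along it contradicts the choice of $F$.

Since $H$ has no triangle, it follows that $\theta(H)=|V(H)|-|F|$. The edges of $F$ and the vertices not covered by $F$ are the $q+1$ cliques of the required frame.

Fix $\xi>0$ and take $\sigma\leq 1$ from (E); if $H$ is a matching, take $\sigma$ from (B) instead. Apply Theorem \ref{thm:main} with $r=q+1$ and $h=|V(H)|$. In case (ii), $Q$ is not complete, because $G$ is $H$-free. So $G$ has an anticomplete pair of size $\delta n$. In case (i), apply (E) or (B) to $G[S]$. This gives an anticomplete pair of size $\sigma(\delta n)^{1-\xi}$ or $\sigma\delta n$, respectively. As $\xi$ was arbitrary, both assertions follow.

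For sharpness, every induced subgraph of $G(K_q)$ has $\theta\le q$. So $G(K_q)$ is $H$-free, and Lemma \ref{lem:sharp} applies.
\end{proof}

\section{Intersection graphs: proof of Theorem \ref{thm:rig}}\label{sec:rig}

We first recall the standard link with curves, where a curve is a continuous image of $[0,1]$. Given finitely many curves on a surface, take a sufficiently fine triangulation, and replace each curve by the set of vertices of the triangles it meets. These sets are connected and have the same intersection graph. Conversely, a connected vertex set of an embedded graph can be replaced by a curve tracing a spanning tree of that set.

We use the following theorem of Chudnovsky, Scott, Seymour and Spirkl \cite{CSSS}.
\begin{itemize}
\item[(F)] For every graph $J$ there is $0<\tau<1$ with the following property. Every graph with $N\ge2$ vertices, maximum degree below $\tau N$, and no induced subdivision of $J$ has an anticomplete pair of size $\tau N$.
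\end{itemize}
If $N$ is large and the maximum degree is below $\tau^{t-1}N$, we can apply (F) $t-1$ times, each time inside one of the two sets just found. This gives an anticomplete $t$-tuple of size $\tau^{t-1}N$.

\begin{lemma}\label{lem:minor}
Let $G$ be a region intersection graph over $F$, and let $Q$ be a graph on $[r]$. Let $C_1,\dots,C_r\subseteq V(G)$ be disjoint sets such that the edges between different sets (the links) form a matching, with a link between $C_i$ and $C_j$ for every $ij\in E(Q)$. Let $C_i^0$ be the set of vertices of $C_i$ on no link. Suppose that each $C_i^0$ is nonempty and connected, and that every vertex of $C_i\setminus C_i^0$ has a neighbour in $C_i^0$. Then $Q$ is a minor of $F$.
\end{lemma}

\begin{proof}
Let $R_v\subseteq V(F)$ be the connected set representing $v$, and let $B_i=\bigcup_{v\in C_i^0}R_v$. Then $B_i$ is connected, and it is disjoint from $R_w$ whenever $w\in C_j$ and $j\ne i$.

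Consider a link $xy$ with $x\in C_i$, $y\in C_j$ and $i<j$. Choose $z\in R_x\cap B_i$; then $z\notin R_y$. Let $R'_x$ be the component of $F[R_x\setminus R_y]$ containing $z$, and let $R'_y=R_y$. These two sets are disjoint and connected, and they meet $B_i$ and $B_j$ respectively. Some edge of $F$ joins them, because $R_x$ is connected and meets $R_y$.

Let $B_i'$ be the union of $B_i$ and the sets $R_x'$ with $x\in C_i\setminus C_i^0$. Each $B_i'$ is connected. For $v\in C_i$ and $w\in C_j$ with $i\neq j$, the sets $R_v,R_w$ meet only if $vw$ is a link, and then $R'_v\cap R'_w=\emptyset$. So the sets $B_i'$ are pairwise disjoint. They are the branch sets of a $Q$ minor.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rig}]
The number $q$ is finite by Ramsey's theorem. Let $G$ be a region intersection graph over $F\in\mathcal M$ with density at most $1/q-\eps$, and put $r=q+1$. Note that $K_r\notin\mathcal M$. Let $J$ be $K_r$ with every edge subdivided twice.

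The graph $G$ has no induced subdivision of $J$. Otherwise, on each of the $\binom r2$ paths that replace the edges of $K_r$, choose as a link one edge joining two inner vertices. The $r$ components left after deleting the links satisfy Lemma \ref{lem:minor}. So $K_r$ would be a minor of $F$.

Take $\tau$ from (F), order $G$ arbitrarily, and apply Theorem \ref{thm:main} with $h=r^2$ and $\sigma=\tau^{t-1}$. In case (i), $G[S]$ has an anticomplete $t$-tuple of size $\sigma\delta n$.

In case (ii), $G$ contains an induced copy of the $Q$-frame with cliques $C_i=\{c_i\}\cup\{x_{ij}:ij\in E(Q)\}$ and links $x_{ij}x_{ji}$. By Lemma \ref{lem:minor}, $Q\in\mathcal M$. As $Q$ has $q+1$ vertices, it has an independent set of size $t$. The corresponding sets $V_i$ form an anticomplete $t$-tuple of size $\delta n$.

For sharpness, take $Q\in\mathcal M$ on $[q]$ with no independent set of size $t$, and consider $G(Q)$. For every edge $xy$ of $G(Q)$ with $x\in I_i$, $y\in I_j$ and $i\ne j$, add to $Q$ one new vertex $z_{xy}$ adjacent to $i$ and $j$. Call the resulting graph $F$. Adding a vertex of degree two joined to the ends of an existing edge preserves embeddability in a surface. It also creates no $K_h$ minor when $h\ge4$. So $F\in\mathcal M$.

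Represent $x\in I_i$ by the set consisting of $i$ and the vertices $z_{xy}$ for all such edges at $x$. These sets are connected in $F$, and their intersection graph is $G(Q)$. Lemma \ref{lem:sharp} finishes the proof.
\end{proof}

\end{document}
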